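\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,theorem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{rem}[theo]{Remark}}
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ux}{\underline{x}}
\newcommand{\Cusp}{\mathcal{C}usp}
\newcommand{\Red}{\mathcal{R}ed}
\newcommand{\Tan}{\mathcal{T}an}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Reducible and cuspidal curves in real symplectic $4$-manifolds\\
and the Euler characteristic of the real part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}

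Among the real rational curves of class $d$ through $c_1(X)d-2$ points of a real
symplectic $4$-manifold, finitely many are cuspidal, reducible, or tangent to a given
line at one of the points. Welschinger proved that a signed count of them is an
invariant. We give a short proof of this theorem by computing the count. It equals the
Euler characteristic of a component of the real part, multiplied by the usual
Welschinger invariant with one more real point. The computation is a Poincar\'e--Hopf
argument, carried out for a single almost complex structure.

\section*{Statement of the results}

Throughout, $(X,\omega)$ is a closed symplectic $4$-manifold and $c_X$ is an involution
which reverses $\omega$. Its fixed surface $\R X$ has components
$(\R X)_1,\dots,(\R X)_N$. We write $\R\mathcal{J}_\omega$ for the space of tame almost
complex structures of class $C^l$, $l\gg 1$, which make $c_X$ antiholomorphic. Fix
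$d\in H_2(X;\Z)$ with $(c_X)_*d=-d$ and put $k=c_1(X)d-2$. Fix a $c_X$-invariant set
$\ux=\{x_1,\dots,x_k\}$ of $k$ points, $r_j$ of which lie in $(\R X)_j$. As in
\cite{W2}, the tuple $r=(r_1,\dots,r_N)$ is required to be nonzero. At each real point
$x_i$, pick a line $T_i\subset T_{x_i}\R X$.

Given $J\in\R\mathcal{J}_\omega$, consider the real rational $J$-holomorphic curves of
class $d$ through $\ux$. Call such a curve {\it special} unless it is an immersed sphere
tangent to none of the $T_i$. We say that $J$ is {\it generic} if the special curves are
finite in number, have no multiple component, are smooth at $\ux$, and fall into the
following three sets.
\begin{itemize}
\item $\Cusp$: irreducible curves, tangent to no $T_i$, whose singularities are one real
ordinary cusp and transversal double points.
\item $\Red$: curves with two real components $C_1$, $C_2$, tangent to no $T_i$, whose
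singularities are transversal double points.
\item $\Tan$: irreducible curves, tangent to exactly one $T_i$, whose singularities are
transversal double points.
\end{itemize}
These are the conditions under which Welschinger \cite{W2} defines the integer
$$\Gamma^d_r(J,\ux)=\sum_{C\in\Cusp\cup\Tan}(-1)^{m(C)}
-\sum_{C\in\Red}(-1)^{m(C)}\mult(C).$$
Here the {\it mass} $m(C)$ counts the isolated real double points of $C$, those where two
conjugate branches cross, and $\mult(C)$ counts the real points of $C_1\cap C_2$.

We compare this integer with the classical invariant of \cite{W1}. Take an invariant set
of $k+1$ points. For $J$ in a dense subset of $\R\mathcal{J}_\omega$, the real rational
curves of class $d$ through these points are finite in number, irreducible, and have only
transversal double points. The sum of their signs $(-1)^{m(C)}$ depends only on $d$ and
on the number of points in each $(\R X)_j$ (\cite{W1}, Theorem 2.1; see also \cite{W4},
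Th\'eor\`eme 1.1). When the real points of $\ux$ lie in a single component $L$, we write
$\chi^d_{r+1}$ for the value of this sum on $\ux\cup\{y\}$, where $y\in L\setminus\ux$.

\begin{theo}
\label{main}
Let $J\in\R\mathcal{J}_\omega$ be generic. If the real points of $\ux$ lie in a single
component $L$ of $\R X$, with Euler characteristic $e(L)$, then
$$\Gamma^d_r(J,\ux)=e(L)\,\chi^d_{r+1}.$$
Otherwise $\Gamma^d_r(J,\ux)=0$. In particular, $\Gamma^d_r(J,\ux)$ is independent of
$J$, of $\ux$ and of the lines $T_i$.
\end{theo}

The last assertion is Theorem 0.1 of \cite{W2}, without its restriction
$c_1(X)d\neq 4$. The proof in \cite{W2} follows the three sets along a path of almost
complex structures, through a list of twenty degenerations. None of that analysis is
needed here, and no result of \cite{W2} is used. Apart from standard facts on
pseudo-holomorphic curves, we rely only on the theorem of \cite{W1} just recalled, which
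also enters the original proof (\cite{W2}, Proposition 4.2).

The idea is the following. For fixed $J$, the curves through $\ux$ form a one parameter
family. Their real parts sweep out a closed surface, which covers $L$ with signed degree
$\chi^d_{r+1}$. Their tangent lines form a line field, and the three terms of
$\Gamma^d_r$ are the indices of its singularities. For instance, the pencil of conics
through four points of $\R P^2$ has four base points and three saddles, and
$4-3=e(\R P^2)$.

For the projective plane and the hyperboloid, the formula is Corollary 1.4 of \cite{W3},
whose proof depends on the invariance of $\Gamma^d_r$. The work closest to our method is
that of Lanzat and Polyak \cite{LP} on plane algebraic curves tangent to an immersed
curve. They use the signs $(-1)^{m(C)}$ to orient the surface of tangent directions of the
family, and find the local contributions of cusps, reducible curves and base points. The
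reading of these signs as a relative orientation is due to Cho \cite{Cho} and Solomon
\cite{Sol}. Our argument also descends from Kharlamov's Euler characteristic count in a
pencil of cubics (\cite{DK}, Proposition 4.7.3), and from the counts of complex cuspidal
curves performed on the universal curve, as in \cite{Ran,BDMP}.

We construct the surface and compute its degree in \S\ref{sectmoduli}. The indices at
cusps and at nodes are found in \S\ref{sectfibres}. They are added up in
\S\ref{sectproof}, which ends with the case $r=0$ left open in \cite{W2}.

\section{Moduli space of real rational curves through $\ux$}
\label{sectmoduli}

From now on, $J$ is fixed and generic. Since $l\gg1$, the maps below have all the
derivatives we need, and we call them smooth.

\subsection{Intersections, normal bundle and gluing}

We use Gromov's compactness theorem (\cite{MS}, Chapter 5) and three other standard facts.

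\medskip
{\bf (A) Intersections} (\cite{MS}, \S 2.6 and Appendix E). If two non multiple curves
have no common component, each pair of parameters with the same image contributes at least
$1$ to their intersection number. A non multiple sphere of class $d'$ has at most
$\frac12(d'^2-c_1(X)d'+2)$ unordered pairs of distinct parameters with the same image.
Equality holds exactly when it is immersed with transversal self-intersections.

\medskip
{\bf (B) Normal bundle} (\cite{HLS}, \cite{IS}, and \cite{W1}, \S 1, for the real case).
Let $u:S=\C P^1\to X$ be non constant and $J$-holomorphic. Let $Z$ be the divisor of zeros
of $du$, and $D$ the linearized Cauchy--Riemann operator on $u^*TX$. Then $du$ embeds
$TS(Z)$ as a subbundle of $u^*TX$, on which $D$ is $\overline\partial$. The quotient $N_u$
is a line bundle of degree $n=c_1(X)u_*[S]-2-\deg Z$, with an induced operator $D^N$. A
nonzero element of $\ker D^N$ has $n$ zeros, counted with their orders of vanishing. If
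$n\geq-1$, then $D^N$ is onto and its kernel has real dimension $2n+2$. If moreover $u$ is
real, the real sections in this kernel form a subspace of dimension $n+1$.

\medskip
{\bf (C) Gluing} (\cite{Sik}, \S\S 2.2 and 6; see also \cite{MS}, Chapter 10). For small
$t\in\C$, let $S_t\subset\C P^1\times\C P^1$ be the curve $ab=t$. Let $u_0:S_0\to X$ be a
non multiple stable map through $\ux$, whose image has two components and only transversal
double points, all outside $\ux$. Assume that the components, of classes $d_1$ and $d_2$,
contain respectively $c_1(X)d_1-1$ and $c_1(X)d_2-1$ points of $\ux$. Choose four small
discs in $X$, transverse to $u_0$ at the points $a=1$, $a=\infty$, $b=1$, $b=\infty$. Then,
for small $t$, there is a unique stable map $u_t:S_t\to X$ through $\ux$ which is close to
$u_0$ and sends these four points into the discs. The map $t\mapsto u_t$ is a homeomorphism
onto a neighbourhood of $u_0$ among the genus zero stable maps through $\ux$. The $u_t$
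vary continuously in the $C^0$ topology, and in the $C^1$ topology away from the node.

\begin{lemma}
\label{deform}
Let $u$ be a real non multiple sphere which sends non critical points $z_1,\dots,z_j$ onto
an invariant set of $j$ points, equivariantly, with $j\leq\deg N_u+1$. Then $u$ is a regular
point of the moduli space of real spheres through these points. This space has dimension
$c_1(X)u_*[S]-1-j$. Its tangent space consists of the real $v\in\ker D$ whose normal part
vanishes at the $z_i$, modulo infinitesimal reparameterizations.
\end{lemma}

\begin{proof}
Put $n=\deg N_u\geq -1$. Both $D^N$ and the operator $\overline\partial$ of $TS(Z)$ are
onto. Hence so are $D$ and the projection $\ker D\to\ker D^N$. By (B), the evaluation of
$\ker D^N$ at $n+1$ points is injective, hence bijective. Its evaluation at
$z_1,\dots,z_j$ is therefore onto. These maps are equivariant, so they remain onto on real
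parts, and the implicit function theorem applies. The dimension is
$(3+\deg Z)+(n+1)-j-3$.
\end{proof}

\subsection{The universal curve $\Sigma$}

Let $M$ be the compact space of real genus zero stable maps of class $d$, with $k$ marked
points sent to $x_1,\dots,x_k$. Since $J$ is generic, these maps have no automorphism, so
each domain carries a well defined real structure. Apart from immersed spheres, $M$
contains one element for each $C\in\Cusp$ and $\mult(C)$ elements for each $C\in\Red$, as
the node of the domain may be sent to any real point of $C_1\cap C_2$. Each $C\in\Tan$
gives one element of $M$.

The real part of every domain is connected. So if the real points of $\ux$ meet two
components of $\R X$, then $M$ is empty and $\Gamma^d_r(J,\ux)=0$. We assume from now on
that they lie in one component $L$.

By Lemma \ref{deform}, $M$ is a smooth curve near every irreducible element, cuspidal or
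not. Let $u_0\in M$ be reducible. A component of class $d_j$ contains at least
$c_1(X)d_j-1$ points of $\ux$: otherwise it would move, by Lemma \ref{deform}, and $\Red$
would be infinite. These two lower bounds add up to $k$, so both are attained and (C)
applies. Take real coordinates $a,b$ and invariant discs. By uniqueness, the conjugate of
$u_t$ is $u_{\bar t}$. Hence $M$ is parameterized near $u_0$ by the real values of $t$.

Let $\Sigma\to M$ be the family of the real parts of the domains, and $f:\Sigma\to L$ the
evaluation map. Then $\Sigma$ is a closed topological surface, smooth outside the reducible
fibres, with coordinates $(a,b)\in\R^2$ near each node. Each real point $x_i$ defines a
section $\sigma_i\subset\Sigma$, which $f$ contracts to $x_i$. We set
$\Sigma^0=\Sigma\setminus\bigcup\sigma_i$. If $q\in\Sigma$ is neither a cusp nor a node of a
domain, the corresponding branch of real curve has a tangent line
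$\ell(q)\subset T_{f(q)}L$, which depends continuously on $q$.

Near an irreducible fibre we use a coordinate $t$ on $M$ and a coordinate $s$ on
$\R P^1$. Thus $f(s,t)=u_t(s)$, and we write $\Delta=\det(\partial_sf,\partial_tf)$ for its
Jacobian in a chart of $L$.

\begin{lemma}
\label{jacobian}
Along the fibre of an immersed sphere, $\Delta$ vanishes exactly on the sections
$\sigma_i$, and $\partial_s\Delta\neq0$ there.
\end{lemma}

\begin{proof}
By Lemma \ref{deform}, the normal part of $\partial_tu_t$ is a nonzero element of
$\ker D^N$ which vanishes at the $k$ marked points. Since $\deg N_{u_t}=k$, these zeros are
simple and there are no others.
\end{proof}

\subsection{Orientations and degree of the evaluation map}

Let $u:\C P^1\to X$ be a real immersion and $H$ the open upper half plane. A point $z\in H$
is sent to $\R X$ exactly when $u(z)=u(\bar z)$. This does not happen near $\R P^1$,
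uniformly for the maps $C^1$-close to $u$. Hence the intersection number of $u|_H$ with
$\R X$ is defined modulo $2$ and is locally constant in $u$. Put $\epsilon(u)=1$ if it is
even and $\epsilon(u)=-1$ if it is odd. When the image $C$ has only transversal double
points, the intersections are transversal and correspond to the isolated double points, so
that $\epsilon(u)=(-1)^{m(C)}$. For $q$ in the fibre of $u$, we write
$\epsilon(q)=\epsilon(u)$.

If $q\in\Sigma^0$ lies in the fibre of an immersed sphere, $f$ is a local diffeomorphism at
$q$ by Lemma \ref{jacobian}. We call a local orientation of $\Sigma$ at $q$ and an
orientation of $T_{f(q)}L$ {\it compatible} if $f$ sends the first to $\epsilon(q)$ times
the second.

\begin{lemma}
\label{degree}
Let $y\in L\setminus\ux$ lie on no curve of $\Cusp\cup\Red$. Then $f^{-1}(y)$ is finite and
$\sum_{q\in f^{-1}(y)}\epsilon(q)=\chi^d_{r+1}$.
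\end{lemma}

\begin{proof}
The set $f^{-1}(y)$ is the compact space of real stable maps of class $d$ through
$\ux\cup\{y\}$. Its elements are immersed spheres. They are regular and isolated by Lemma
\ref{deform}, applied with $j=k+1$. By the implicit function theorem and Gromov compactness,
they correspond bijectively to the real stable maps through $\ux\cup\{y\}$ for any $J'$
close to $J$, and $\epsilon$ is preserved. Choose $J'$ in the dense set for which
$\chi^d_{r+1}$ is defined.
\end{proof}

\section{Study of the cuspidal and reducible fibres}
\label{sectfibres}

We show that compatibility of orientations extends continuously to the whole of
$\Sigma^0$. This gives a meaning to the {\it index} $\ind_q\ell$ at a cusp or a node $q$. It
is the angle through which $\ell$ turns along a small positive loop around $q$, divided by
$2\pi$, the loop and the angle being oriented compatibly.

\subsection{Neighbourhood of a cuspidal curve}

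\begin{prop}
\label{cusp}
Let $q\in\Sigma$ be the cusp of $C\in\Cusp$. Compatibility extends in $\Sigma^0$ across the
fibre of $q$, and $\ind_q\ell=(-1)^{m(C)}$.
\end{prop}

The extension exists because $\Delta$ and $\epsilon$ change sign together. This is the
phenomenon behind Proposition 2.16 of \cite{W1}. We check it directly, since we need the
signs themselves.

\medskip
\begin{proof}
Let $u_0$ parameterize $C$, with the cusp at $z=0$. Choose a chart of $X$ with values in
$\C^2$, centred at the cusp, in which $c_X$ is the conjugation and $J(0)=i$. As
$u_0=O(|z|^2)$ and $du_0=O(|z|)$, the Cauchy--Riemann equation gives
$\partial_{\bar z}u_0=O(|z|^3)$. So $u_0(z)=Az^2+Bz^3+O(|z|^4)$, where $A,B\in\R^2$ are
independent because the cusp is ordinary. After a real linear change of chart,
$$u_0(z)=(z^2,z^3)+O(|z|^4).$$

Let $u_t$ parameterize $M$ near $u_0$, and put $v=\partial_tu_t|_{t=0}$. The normal part of
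$v$ vanishes at $k$ points while $\deg N_{u_0}=k-1$, so it is zero. Thus $v=du_0(\xi)$ for a
real meromorphic vector field $\xi$, with at most a simple pole at $0$ and no other pole.
The pole is present, since $v$ is not an infinitesimal reparameterization. After
reparameterizing the $u_t$ and multiplying $t$ by a nonzero constant, we have
$\xi=z^{-1}\partial_z$. On the real axis this gives $v(s)=(2,3s)+O(s^2)$, and therefore
\begin{equation}
\label{jet}
\partial_sf=(2s,3t)+O(s^2+t^2),\qquad \Delta(0,t)=-6t+O(t^2).
\end{equation}

For small $t\neq0$ the map $u_t$ is an immersion, as $\Cusp$ is finite. Let us compute its
sign. The imaginary part of $u_t(s+ih)$ is odd in $h$, so it equals $h\,g(s,h,t)$ with $g$
smooth and even in $h$. The intersections of $u_t|_H$ with $\R X$ near $z=0$ are the zeros
of $g$ with $h>0$. We have
$$g(0,h,0)=(0,-h^2)+O(|h|^3),\qquad
g(s,0,t)=\Imag(J\partial_sf)=(2s,3t)+O(s^2+t^2).$$
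By the implicit function theorem, the zeros of $g$ near the origin form a curve
$(s(h),h,t(h))$. The functions $s(h)$ and $t(h)$ are even, hence $O(h^2)$, and the second
component of $g$ then gives $t(h)=h^2/3+O(|h|^3)$. So near $z=0$ there is no intersection
for $t<0$. There is exactly one for $t>0$, and it is transversal because $t'(h)\neq0$. Away
from $z=0$, the $m(C)$ transversal intersections of $u_0|_H$ persist and no other appears.
Hence
$$\epsilon(u_t)=-\sgn(t)\,(-1)^{m(C)}.$$

Comparing with (\ref{jet}), we see that $\epsilon\Delta$ has the sign $(-1)^{m(C)}$ at
$(0,t)$, for both signs of $t$. Now move along the fibres $t\neq0$. By Lemma
\ref{jacobian}, $\epsilon\Delta$ changes sign exactly when a section is crossed, and the
same sections are crossed for $t>0$ and for $t<0$. So at each unmarked point of the fibre
$t=0$, the sign of $\epsilon\Delta$ is the same on both sides, which means that
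compatibility extends. Near $q$, the orientation $(s,t)$ is compatible with $(-1)^{m(C)}$
times the standard orientation of $\R^2$. Finally $\ell$ is spanned by $\partial_sf$, which
has index $1$ in these coordinates by (\ref{jet}).
\end{proof}

\subsection{Neighbourhood of a reducible curve}

\begin{prop}
\label{node}
Let $q\in\Sigma$ be the node of a stable map with image $C\in\Red$. Compatibility extends
in $\Sigma^0$ across the fibre of $q$, and $\ind_q\ell=-(-1)^{m(C)}$.
\end{prop}

\begin{proof}
We start with a count of intersections, a device used repeatedly in \cite{W2}. Let $u_t$ be
the family (C), with $t$ real and small, and put $\delta=\frac12(d^2-k)$. By (A) applied to
its two components, $C$ has $\delta+1$ double points. The $\delta$ of them other than
$f(q)$ persist on $u_t$ and keep their nature. By (A) again, $u_t$ has no other singularity
when $t\neq0$. Since $f(q)$ is not isolated, $\epsilon(u_t)=(-1)^{m(C)}$.

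For $t\neq t'$, the curves $u_t$ and $u_{t'}$ have no common component. They meet at the
$k$ marked points, and twice near each of these $\delta$ double points. As $k+2\delta=d^2$,
they have no other intersection. So if two distinct points of $\Sigma$ near the fibre of
$q$ have the same image, they lie either on one section, or near the two different preimages
of one of these double points. Thus $f$ is locally injective at each unmarked point of the
fibre, $q$ included. By invariance of domain, it is a local homeomorphism there. Since
$\epsilon(u_t)$ does not depend on $t$, compatibility extends.

Use $f$ to identify a neighbourhood of $q$ with an open set in a chart of $L$. It remains to
see that $\ell$ has index $-1$ in the ordinary sense. Outside $q$, this line field is
continuous and tangent to the $C^1$ curves $ab=t$. Cross each of the four half branches of
$ab=0$ by a short segment transverse to $\ell$. For small $\eta>0$, these segments and the
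four arcs of $ab=\pm\eta$ cut out an octagon around $q$, with convex corners. The tangent to
its boundary turns through $2\pi$, corners included. Relative to $\ell$, it does not turn
along the four arcs. From one arc to the next, it makes two left turns and stays transverse
to $\ell$ in between, so it gains $\pi$ on $\ell$. Hence $\ell$ turns through
$2\pi-4\pi=-2\pi$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sectproof}

Choose $y$ as in Lemma \ref{degree} and a metric on $L$. Since $L$ is connected, it carries
a continuous vector field $V$ which vanishes only at $y$. By the Poincar\'e--Hopf theorem,
the index of this zero is $e(L)$.

Cut $\Sigma$ along the sections $\sigma_i$, and remove a small open disc around each cusp,
each node and each point of $f^{-1}(y)$. Let $\widetilde\Sigma$ be the orientation double
cover of the result, a compact oriented surface with boundary. By Propositions \ref{cusp}
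and \ref{node}, compatibility orients the pull back of $TL$ over the interior of
$\widetilde\Sigma$, hence over all of it. The angle from $V\circ f$ to $\ell$ is therefore a
continuous map
$$\theta:\widetilde\Sigma\to\R/\pi\Z,$$
and its restriction to $\partial\widetilde\Sigma$ has degree zero. We compute this degree
piece by piece. We orient the boundary so that an inward vector followed by a positive
tangent vector is a positive frame. The removed discs are then encircled positively.

\medskip
1) {\it Cusps and nodes.} Such a point $q$ gives two boundary circles. As $V(f(q))\neq0$,
each has degree $2\ind_q\ell$. By Propositions \ref{cusp} and \ref{node}, the total is
$$4\sum_{C\in\Cusp}(-1)^{m(C)}-4\sum_{C\in\Red}(-1)^{m(C)}\mult(C).$$

2) {\it Points of $f^{-1}(y)$.} Such a point $q$ also gives two circles. The field $\ell$ is
continuous at $q$, while $V\circ f$ makes $\epsilon(q)e(L)$ full turns along each circle.
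So each has degree $-2\epsilon(q)e(L)$. By Lemma \ref{degree}, the total is
$-4e(L)\chi^d_{r+1}$.

\medskip
3) {\it Sections.} On the part of the boundary lying over $\sigma_i$, the vector
$V\circ f=V(x_i)$ is constant. The degree of $\theta$ is thus the signed number of points
where $\ell=T_i$. Each $C\in\Tan$ tangent to $T_i$ gives four such points, one for each side
of $\sigma_i$ and each local orientation, and there are no others. Take one of them. Choose
the coordinates $(s,t)$ so that $\sigma_i=\{s=0\}$, the given side is $s>0$, and the given
orientation is $(\partial_s,\partial_t)$. The boundary is then oriented by $\partial_t$.
Along it, $\ell$ is spanned by $\alpha(t)=\partial_sf(0,t)$. Since $f(0,t)=x_i$,
$$\Delta=s\det(\alpha,\alpha')+O(s^2),$$
and $\det(\alpha,\alpha')\neq0$ by Lemma \ref{jacobian}. So on the side $s>0$, the map $f$
sends the given orientation to the orientation $(\alpha,\alpha')$, for which $\ell$ turns
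positively. For the compatible orientation, the local degree of $\theta$ is therefore
$\epsilon=(-1)^{m(C)}$. The total over all sections is $4\sum_{C\in\Tan}(-1)^{m(C)}$.

\medskip
Adding the three totals gives $4\,\Gamma^d_r(J,\ux)-4\,e(L)\chi^d_{r+1}=0$.
\hfill$\square$

\begin{rem}
The same proof covers the case $r=0$, $k>0$, raised in Remark 3.5 of \cite{W2}. Allow the
two components of a curve of $\Red$ to be conjugate, and keep the definitions of $m$, $\mult$
and $\Gamma$. Then
$$\Gamma^d_0(J,\ux)=\sum_L e(L)\,\chi^d_1(L),$$
where $L$ runs over the components of $\R X$ and $\chi^d_1(L)$ is the invariant of
\cite{W1} with its only real point in $L$.

Indeed, domains without real points contribute nothing to $\Sigma$, so the only new points
of $\Sigma$ are the nodes $q$ joining two conjugate components. Each such component contains
$k/2=c_1(X)d_j-1$ points of $\ux$. Thus (C) applies, now with two pairs of conjugate discs
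and the real structure $(a,b)\mapsto(\bar b,\bar a)$. Near $q$, the surface $\Sigma$ is a
disc with coordinate $a$, and its fibres are the circles $|a|^2=t$. The proof of Proposition
\ref{node} shows that $f$ is a local homeomorphism at $q$. It also shows that $u_t$ has mass
$m(C)-1$, since $f(q)$ is now isolated. The field $\ell$ is tangent to embedded circles
around $f(q)$, so its ordinary index is $1$, and again $\ind_q\ell=-(-1)^{m(C)}$. The formula
follows by applying the computation above to each $f^{-1}(L)$ and adding the results.
\end{rem}

\end{document}
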